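\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Vc}{\mathcal V}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\covol}{covol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The coconvex Aleksandrov--Fenchel inequality]
{An elementary proof of the coconvex Aleksandrov--Fenchel inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coconvex body is a bounded piece cut from a convex cone by a convex set.
Khovanski\u{\i} and Timorin showed that mixed volumes of coconvex bodies satisfy
a reversed Aleksandrov--Fenchel inequality, and derived this from the
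classical one. We give a short direct proof. It combines the monotonicity of
mixed volumes with inclusion--exclusion and a telescoping sum.
\end{abstract}
\maketitle

\section{Introduction}

Mixed volumes of coconvex bodies compute multiplicities in singularity theory
and commutative algebra. The basic inequality between them is Theorem A of
Khovanski\u{\i} and Timorin \cite{KT}. Since it mirrors the Aleksandrov--Fenchel
inequality, one might expect it to be equally deep. We show that it follows
from the mere fact that mixed volumes are monotone. The argument applies at
once to arbitrary cones and arbitrary coconvex bodies. It involves no
approximation by polytopes or smooth bodies, no induction on the dimension,
and no eigenvalues.

The first subsection describes earlier work and is not needed for the proof.

\subsection{Overview}
The proof in \cite{KT} truncates the cone and reads off the signature of the
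coconvex form from the classical Aleksandrov--Fenchel inequality. The reduction
is short, and the difficulty lies in the classical inequality. Even the short
proofs of the latter \cite{SvH,CKMS} approximate by special bodies and then
study the spectrum of an operator. Kaveh and Khovanski\u{\i} \cite{KK} obtained
the coconvex inequality from the Teissier--Rees--Sharp inequality for mixed
multiplicities, by way of the Hodge index theorem. Kim and Rashkovskii
\cite{KR} proved it in the orthant, for all complements of finite volume, using
pluripotential theory. Before these, Fillastre \cite{Fi} had treated convex
sets invariant under a Fuchsian group, by polyhedral approximation.

We borrow two ingredients, and prove both. Truncation, which we need only to
define mixed covolumes and see that they are monotone, comes from \cite{KT}.
Lemma \ref{l:hull} is the coconvex form of a known formula for mixed volumes
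of a convex hull, which goes back to Gusev; see Esterov \cite{Es} and Schneider
\cite{Sb}, and see \cite[Lemma 2.9]{XZ} for a recent use. Its analog for
plurisubharmonic functions is due to B\l ocki \cite{Bl}. We claim no novelty
for this lemma or its proof. What appears to be new is the summation in Section
\ref{ss:chain}, which takes the place of the Aleksandrov--Fenchel inequality.
It is in the spirit of the comparison principle of Bedford and Taylor
\cite{BT}, but uses no measures.

\subsection{Terminology and notation}
Fix $d\ge 2$ and a closed convex cone $C\subset\R^d$ with apex $0$ that has
interior points and contains no line. A \emph{region} is a closed convex set
$K\subset C$ with $C\sm K$ bounded; we allow $K=C$. Its \emph{covolume} is
$\covol(K)=\Vol(C\sm K)$. Every region satisfies
\begin{equation}\label{e:rec}
K+C=K.
\end{equation}
Indeed, for $x\in K$ and $c\in C$, the point $x+rc$ lies in $K$ for all large
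$r$, and $K$ is convex. In particular, $0\notin K$ unless $K=C$.

The \emph{coconvex bodies} are the sets $C\sm(K\cup\{0\})$, where $K\ne C$ is a
region. Their sum $\oplus$ and their positive multiples correspond to the
Minkowski sum and the positive multiples of regions.

\subsection{Mixed volumes}
Apart from the separation theorem, we use only the following two facts from
convex geometry \cite[Section 5.1]{Sa}. First, there is a symmetric function
$V$ of $d$ nonempty compact convex subsets of $\R^d$, the \emph{mixed volume},
such that
\begin{equation}\label{e:mink}
\Vol(\lambda_1P_1+\dots+\lambda_nP_n)=
\sum_{i_1,\dots,i_d=1}^n\lambda_{i_1}\cdots\lambda_{i_d}V(P_{i_1},\dots,P_{i_d})
\end{equation}
for all such sets $P_i$ and all $\lambda_i>0$. Second, $V$ does not decrease
when one of its arguments is enlarged.

\subsection{The coconvex Aleksandrov--Fenchel inequality}
Let $\Omega$ be a nonempty open subset of a real vector space $\Vc$, and let
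$g$ assign a coconvex body to each point of $\Omega$. Following \cite{KT}, call
$\beta=(\Vc,\Omega,g)$ a \emph{linear family} if
$$
g(\lambda_1w_1+\dots+\lambda_nw_n)=\lambda_1g(w_1)\oplus\dots\oplus\lambda_ng(w_n)
$$
for all $w_i\in\Omega$ and $\lambda_i>0$ with $\sum\lambda_iw_i\in\Omega$.
We will see that $v\mapsto\Vol(g(v))$ extends to a homogeneous polynomial
$\Vol_\beta$ of degree $d$ on $\Vc$. Mark points $v_1,\dots,v_{d-2}\in\Omega$,
write $\partial_u$ for the derivative along $u\in\Vc$, and put
$$
B_\beta^C(u_1,u_2)=\frac1{d!}\,\partial_{u_1}\partial_{u_2}
\partial_{v_1}\cdots\partial_{v_{d-2}}\Vol_\beta,
\qquad Q_\beta^C(u)=B_\beta^C(u,u).
$$

\begin{thmA}[Khovanski\u{\i}--Timorin]
For every linear family and every choice of marked points, $Q_\beta^C\ge 0$ on
$\Vc$. Consequently, for all $u_1,u_2\in\Vc$,
$$
B_\beta^C(u_1,u_2)^2\le B_\beta^C(u_1,u_1)\,B_\beta^C(u_2,u_2).
$$
\end{thmA}

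The reversed Brunn--Minkowski and Minkowski inequalities listed in \cite{KT}
are formal consequences of this theorem, so they too are independent of the
classical Aleksandrov--Fenchel inequality.

\section{Proof of Theorem A}

Let $K\vee L$ denote the closed convex hull of the union of regions $K$ and
$L$. It is again a region. The idea is to pass from $C$ to $K$ through the
regions $K\vee L$, $K\vee 2L$, $K\vee 3L,\dots$, and to estimate the growth of
the mixed covolume $B$ at each step. For $L\ne C$, this will give
\begin{equation}\label{e:key}
B(K,K)\ \ge\ 2\sum_{k\ge1}\bigl(B(K,L)-B(K\vee kL,L)\bigr),
\end{equation}
from which the theorem follows by monotonicity.

\subsection{A planar example}
This subsection only illustrates \eqref{e:key}. For $d=2$, the form $B$ is the
polarization of the covolume. Let $C$ be the positive quadrant. Let $K$ cut
from it a triangle with integer legs $p\le q$, and let $L$ cut a triangle with
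legs $1$ and $1$. Then $B(K,K)=pq/2$, $B(K,L)=p/2$ and $B(L,L)=1/2$. The region
$K\vee kL$ cuts a triangle with legs $\min(k,p)$ and $\min(k,q)$, so
\eqref{e:key} becomes
$$
pq/2\ \ge\ (p-1)+(p-2)+\dots+1.
$$
The right-hand side is the area of the staircase of unit squares below the line
$x+y=p$. Making the steps finer gives $pq/2\ge p^2/2$, that is,
$B(K,K)B(L,L)\ge B(K,L)^2$.

\subsection{Mixed covolumes}
Choose a linear functional $\xi$ that is positive on $C\sm\{0\}$. For a region
$K$, let $K^t$ be the compact set $K\cap\{\xi\le t\}$. Call $t>0$ \emph{large
for} $K$ if $K\supset C\cap\{\xi\ge t\}$.

\begin{lem}\label{l:trunc}
If $s$ is large for $K$ and $t$ is large for $L$, then $K+L$ is a region, $s+t$
is large for it, and $(K+L)^{s+t}=K^s+L^t$.
\end{lem}

\begin{proof}
A point $z\in C$ with $\xi(z)\ge s+t$ is the sum of $\frac s{s+t}z\in K$ and
$\frac t{s+t}z\in L$. Now let $x\in K$, $y\in L$ and $\xi(x+y)\le s+t$. If,
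say, $\xi(x)>s$, put $\theta=s/\xi(x)$. Then $x+y$ is the sum of
$\theta x\in K^s$ and $y+(1-\theta)x$, and the latter point lies in $L^t$ by
\eqref{e:rec}. Hence $(K+L)^{s+t}\subset K^s+L^t$, and the opposite inclusion
is clear. Finally, $K+L$ is closed, being the union of $K^s+L^t$ and
$C\cap\{\xi\ge s+t\}$.
\end{proof}

Let $t$ be large for regions $K_1,\dots,K_n$, and let $\lambda_i>0$. By the
lemma, the covolume of $\sum\lambda_iK_i$ equals
$(\sum\lambda_i)^d\Vol(C^t)-\Vol(\sum\lambda_iK_i^t)$. Thus \eqref{e:mink} gives
\begin{equation}\label{e:covol}
\covol(\lambda_1K_1+\dots+\lambda_nK_n)=
\sum_{i_1,\dots,i_d=1}^n\lambda_{i_1}\cdots\lambda_{i_d}W(K_{i_1},\dots,K_{i_d}),
\end{equation}
where the \emph{mixed covolume} $W$ is the symmetric function
$$
W(K_1,\dots,K_d)=\Vol(C^t)-V(K_1^t,\dots,K_d^t).
$$
Comparing coefficients in \eqref{e:covol}, we see that $W$ does not depend on
$t$, and that it is additive and positively homogeneous in each argument.

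Fix regions $\Delta_3,\dots,\Delta_d$, and set
$B(K,L)=W(K,L,\Delta_3,\dots,\Delta_d)$. Since $C+C=C$, we have $B(C,L)=0$. The
monotonicity of $V$ gives
\begin{equation}\label{e:mono}
B(K,L)\le B(K',L)\qquad\text{whenever }K\supset K'.
\end{equation}

\subsection{The convex hull identity}
For a linear functional $\eta$ that is nonnegative on $C$, put
$h_K(\eta)=\inf_K\eta\ge 0$. By the separation theorem, a region $K$ is the
intersection of the half-spaces $\{\eta\ge h_K(\eta)\}$. So $K\supset L$ if and
only if $h_K\le h_L$. Clearly $h_{K+L}=h_K+h_L$ and
$h_{K\vee L}=\min(h_K,h_L)$.

\begin{lem}\label{l:hull}
If $M=K\vee L$, then $B(K,L)+B(M,M)=B(K,M)+B(L,M)$.
\end{lem}

\begin{proof}
Let $N=\lambda_3\Delta_3+\dots+\lambda_d\Delta_d$ with $\lambda_i>0$ (for $d=2$,
let $N=C$). We claim that the regions $X=K+M+N$ and $Y=L+M+N$ satisfy
$$
X\cap Y=K+L+N,\qquad X\cup Y=2M+N.
$$
The first equality holds because $\max(h_K,h_L)+h_M=h_K+h_L$. For the second,
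take $x\in K$, $y\in L$ and $0\le\theta\le\frac12$. Then
$$
2\bigl((1-\theta)x+\theta y\bigr)=x+\bigl((1-2\theta)x+2\theta y\bigr)\in K+M.
$$
For $\frac12\le\theta\le1$, the left-hand side lies in $L+M$, by symmetry. Thus
the closed set $(K+M)\cup(L+M)\subset 2M$ is all of $2M$, and the claim follows
on adding $N$.

By inclusion--exclusion,
$$
\covol(K+L+N)+\covol(2M+N)=\covol(X)+\covol(Y).
$$
For any region $Z$, the coefficient of $\lambda_3\cdots\lambda_d$ in
$\covol(Z+N)$ is $\frac{d!}2B(Z,Z)$, by \eqref{e:covol}. Therefore
$$
B(K+L,K+L)+4B(M,M)=B(K+M,K+M)+B(L+M,L+M).
$$
Expanding both sides proves the lemma.
\end{proof}

\subsection{A telescoping sum}\label{ss:chain}

\begin{prop}\label{p:main}
For any regions $K$ and $L\ne C$, we have
$$
2B(K,L)\le B(K,K)+B(L,L).
$$
\end{prop}

\begin{proof}
Put $M_0=C$ and $M_k=K\vee kL$ for $k\ge1$, and set
$$
y_k=B(M_k,L),\qquad z_k=B(M_k,M_{k+1}).
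$$
The function $h_{M_k}=\min(h_K,kh_L)$ is concave in $k\ge0$. Hence
$M_{k-1}+M_{k+1}\supset 2M_k$, and \eqref{e:mono} gives
$$
z_{k-1}+z_k\le 2B(M_k,M_k).
$$
Next, $M_k=M_{k+1}\vee kL$, so Lemma \ref{l:hull} gives
$$
z_k-B(M_k,M_k)=k(y_{k+1}-y_k).
$$
Together, these show that
\begin{equation}\label{e:step}
z_k-z_{k-1}\ge 2k(y_{k+1}-y_k)\qquad(k\ge1).
\end{equation}

The closed set $L$ does not contain $0$, so $kL$ misses the bounded set
$C\sm K$ for all large $k$, say for $k\ge m$. For these $k$ we have $M_k=K$.
Thus $z_m=B(K,K)$ and $y_{m+1}=B(K,L)$, while $z_0=0$. Summing \eqref{e:step}
over $k=1,\dots,m$, we get
$$
B(K,K)\ge 2\sum_{k=1}^mk(y_{k+1}-y_k)=2\sum_{k\ge1}\bigl(B(K,L)-y_k\bigr),
$$
which is \eqref{e:key}.

Since $M_k$ contains both $K$ and $kL$, we have $y_k\le B(K,L)$ and
$y_k\le kB(L,L)$. By the first bound, we may discard all terms of the last sum
after the $n$-th one. The second bound then gives
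$$
B(K,K)\ge 2nB(K,L)-n(n+1)B(L,L)
$$
for every $n\ge1$. Apply this to $\frac1nL$ in place of $L$, and let
$n\to\infty$.
\end{proof}

\subsection{Linear families}
It remains to restate Proposition \ref{p:main} in terms of $\beta$. Let
$\Delta(v)\ne C$ be the region corresponding to $g(v)$. Since $\Omega$ is open,
every $u\in\Vc$ has the form $\lambda(v-w)$ with $v,w\in\Omega$ and $\lambda>0$.

The function $W(\Delta(w_1),\dots,\Delta(w_d))$ on $\Omega^d$ extends, one
argument at a time, to a symmetric $d$-linear form $\widetilde W$ on $\Vc$. To
see this, we need only check that it respects linear relations in each
argument. Write a relation among points of $\Omega$ as
$\sum a_ip_i=\sum b_jq_j$ with $a_i,b_j>0$. For $w\in\Omega$ and small
$\varepsilon>0$, the point
$w+\varepsilon\sum a_ip_i=w+\varepsilon\sum b_jq_j$ lies in $\Omega$. Applying
$\Delta$ to both sides and using the linearity of $W$, we obtain
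$\sum a_iW(\Delta(p_i),\dots)=\sum b_jW(\Delta(q_j),\dots)$, as required.

For $v\in\Omega$, we have $\widetilde W(v,\dots,v)=\Vol(g(v))$. Hence
$\Vol_\beta$ is the polynomial $\widetilde W(v,\dots,v)$, and
$$
B_\beta^C(u_1,u_2)=\widetilde W(u_1,u_2,v_1,\dots,v_{d-2}).
$$
Define $B$ using the regions $\Delta(v_1),\dots,\Delta(v_{d-2})$. For
$u=\lambda(v-w)$, put $K=\Delta(v)$ and $L=\Delta(w)$. Then
$$
Q_\beta^C(u)=\lambda^2\bigl(B(K,K)-2B(K,L)+B(L,L)\bigr)\ge0
$$
by Proposition \ref{p:main}. The second assertion of Theorem A is the
Cauchy--Schwarz inequality for this nonnegative form. \qed

\begin{rem}
The proof has a simple algebraic reading. Let $C$ be the positive orthant, and
let $K$ and $L$ be the Newton polyhedra of monomial ideals $I$ and $J$ of finite
codimension. Then $M_k$ is the Newton polyhedron of $I+J^k$. The two facts about
Minkowski sums behind \eqref{e:step}, namely $2M=(K+M)\cup(L+M)$ and
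$2M_k\subset M_{k-1}+M_{k+1}$, are the counterparts of
\begin{gather*}
(I+J)^2=I(I+J)+J(I+J),\\
(I+J^k)^2\subset(I+J^{k-1})(I+J^{k+1}).
\end{gather*}
\end{rem}

\end{document}
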